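# A SHORT PROOF OF THE CONE PROPERTY OF QUASIHYPERBOLIC GEODESICS IN JOHN DOMAINS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Huang and Wang showed that quasihyperbolic geodesics are cone arcs in every John domain in $\mathbb{R}^n$ which is quasiconformally equivalent to a uniform domain. We give a short proof of their theorem by comparing how a geodesic and a cone arc cross one spherical shell. The only nonelementary tool is the distortion theorem of Gehring and Osgood. Neither Gromov hyperbolicity nor the stability of quasigeodesics is used.

## 1. INTRODUCTION AND THE MAIN RESULT

Throughout, $D$ and $D'$ are proper subdomains of $\mathbb{R}^n$, $n\ge 2$, and $d(z)=\operatorname{dist}(z,\partial D)$. The length of an arc $\gamma$ is written $\ell(\gamma)$, and its subarc with end points $u$, $v$ is written $\gamma[u,v]$.

**Definition 1.1.** Let $a,c\ge1$. A rectifiable arc $\gamma\subset D$ with end points $z_1$, $z_2$ is an *$a$-cone arc* if
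$$\min\{\ell(\gamma[z_1,z]),\,\ell(\gamma[z_2,z])\}\le a\,d(z)\quad\text{for all } z\in\gamma.$$
We call $D$ an *$a$-John domain* if any two of its points are the end points of an $a$-cone arc. We call it *$c$-uniform* if any two of its points $z_1$, $z_2$ are the end points of a $c$-cone arc of length at most $c|z_1-z_2|$.

In a uniform domain, quasihyperbolic geodesics are cone arcs by the work of Gehring and Osgood [5]. Gehring, Hag and Martio [4] proved the same for simply connected plane John domains, and showed that it fails for general John domains. Heinonen [7] then asked whether it holds for John domains which are quasiconformally equivalent to a ball. Huang and Wang answered this with the following result, [8, Theorem 1.4].

**Theorem 1.2.** *Let $D$ be an $a$-John domain, and let $f$ be a $K$-quasiconformal mapping of $D$ onto a $c$-uniform domain $D'$. Then every quasihyperbolic geodesic in $D$ is an $a'$-cone arc, where $a'=a'(a,c,n,K)$.*

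Related results for Gromov hyperbolic domains and spaces are due to Bonk, Heinonen and Koskela [2, Proposition 7.12] and to Zhou, Li and Rasila [10]. For Banach spaces, see [1, 9]. The simplest earlier route to Theorem 1.2 that we know goes through a more general result of Zhou and Ponnusamy, whose Euclidean case reads as follows.

**Theorem A.** ([11, Theorem 1.3]) *If an $a$-John domain is Gromov hyperbolic in its quasihyperbolic metric, then its quasihyperbolic geodesics are cone arcs, with a constant depending only on $a$ and the hyperbolicity constant.*

The proof of Theorem A rests on the stability theorem for quasigeodesics [3, Theorem III.H.1.7]. To deduce Theorem 1.2 from it, one also needs the Gromov hyperbolicity of uniform domains [2, Theorem 3.6], the invariance of hyperbolicity under quasi-isometries, and the distortion theorem quoted below as Theorem B.

The purpose of this paper is to prove Theorem 1.2 using only the last of these four results. The other three are replaced by the pigeonhole principle and a geometric series. The proof is given in Section 3.

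**Remark 1.3.** (*i*) The new step is Lemma 3.1. It says that an arbitrary arc which does not move away from the boundary is exponentially long in terms of the quasihyperbolic distance between its end points, like an arc of a horocycle in the hyperbolic plane.

(*ii*) The other steps are known, and we include their proofs. Lemma 2.2 is a standard estimate; compare [8, Lemma 3.12] and [11, Lemma 3.1]. The dyadic subdivision in Subsection 3.2 goes back to [5], as does the device of bounding a length by its own logarithm. The subdivision is used in [8] and is stated as a criterion in [11, Theorem 1.2]. The idea of comparing the images in $D'$ of a geodesic and a cone arc comes from [8].

## 2. PRELIMINARIES

The *quasihyperbolic length* of a rectifiable arc $\gamma\subset D$ and the *quasihyperbolic distance* between $u,v\in D$ are
$$\ell_k(\gamma)=\int_\gamma\frac{|dz|}{d(z)}\qquad\text{and}\qquad k_D(u,v)=\inf_\gamma\ell_k(\gamma),$$
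where $\gamma$ runs over the rectifiable arcs from $u$ to $v$ in $D$. An arc attaining the infimum is a *quasihyperbolic geodesic*, and then so is each of its subarcs. We recall the elementary inequalities (see [6])
$$k_D(u,v)\ge\log\Big(1+\frac{|u-v|}{\min\{d(u),d(v)\}}\Big)\ge\Big|\log\frac{d(u)}{d(v)}\Big|.\tag{2.1}$$

Quasiconformality enters only through the next result, which applies to both $f$ and $f^{-1}$.

**Theorem B.** ([5, Theorem 3]) *There is a constant $C=C(n,K)\ge1$ such that every $K$-quasiconformal mapping $f$ of $D$ onto $D'$ satisfies*
$$k_{D'}(f(u),f(v))\le C\max\{k_D(u,v),\,k_D(u,v)^{\theta}\}\le C\,(k_D(u,v)+1)$$
*for all $u,v\in D$, where $\theta=K^{1/(1-n)}$.*

By the *halves* of a rectifiable arc we mean the two subarcs of equal Euclidean length into which its midpoint divides it.

**Lemma 2.2.** *Let $p$ be an end point of an $a$-cone arc $\alpha$ in $D$, and let $w$ lie in the half of $\alpha$ containing $p$. Then*
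$$\ell_k(\alpha[p,w])\le 3a\log\Big(1+\frac{\ell(\alpha[p,w])}{d(p)}\Big)\le 3a\log\frac{3a\,d(w)}{d(p)}.$$

**Proof.** If $u\in\alpha[p,w]$ and $s=\ell(\alpha[p,u])$, then
$$d(p)+s\le d(u)+2s\le 3a\,d(u).$$
Integrating $1/d(u)\le 3a/(d(p)+s)$ gives the first inequality, and taking $u=w$ gives the second. □

From now on, $D$, $D'$ and $f$ are as in Theorem 1.2. For $u,v\in D$, put
$$u'=f(u),\qquad \delta(u)=\operatorname{dist}(u',\partial D'),\qquad j(u,v)=\log\Big(1+\frac{|u'-v'|}{\min\{\delta(u),\delta(v)\}}\Big).$$

**Lemma 2.3.** *Let $A=6c^2C$. Then for all $u,v\in D$,*
$$j(u,v)\le A\,(k_D(u,v)+1)\qquad\text{and}\qquad k_D(u,v)\le A\,(j(u,v)+1).$$

**Proof.** Join $u'$ and $v'$ in $D'$ by a $c$-cone arc of length at most $c|u'-v'|$, and apply the first inequality of Lemma 2.2, in $D'$, to both halves. Together with (2.1) and Bernoulli's inequality, this gives
$$j(u,v)\le k_{D'}(u',v')\le 6c\log\Big(1+\frac{c\,|u'-v'|}{\min\{\delta(u),\delta(v)\}}\Big)\le 6c^2j(u,v).$$
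Now apply Theorem B to $f$ and to $f^{-1}$. □

## 3. THE PROOF OF THEOREM 1.2

In this section, $P\lesssim Q$ means that $P\le MQ$ for a constant $M$ depending only on $a$ and $A$.

### 3.1. Arcs which stay near the boundary

**Lemma 3.1.** *Let $\gamma$ be a rectifiable arc from $x$ to $y$ in $D$, and let $r=\min\{d(x),d(y)\}$. If $d(z)\le 2r$ for all $z\in\gamma$, then*
$$k_D(x,y)\le b\log\big(2+\ell_k(\gamma)\big),$$
*where $b$ depends only on $a$ and $A$.*

**Proof.** By symmetry, assume that $\delta(x)\le\delta(y)$. Following $f$ by a similarity does not change $j$, so we may also assume that $x'=0$ and $\delta(x)=1$. Put
$$t=|y'|^{1/2},\qquad N=2+\ell_k(\gamma),\qquad \varepsilon=\frac1{3aA}.$$
Lemma 2.3 gives $k_D(x,y)\le A\log(1+t^2)+A$. Since $N\ge2$, it is therefore enough to prove that
$$t^{\varepsilon/A}\lesssim N.\tag{3.2}$$
This is clear for $t\le2$. Let $t>2$, and consider the set
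$$E=\{w\in D:\ t\le|w'|\le2t\}.$$

Each $w\in E$ satisfies $\delta(w)\le1+|w'|\le3t$. Hence
$$j(x,w)\ge\log(1+t)\qquad\text{and}\qquad j(y,w)\ge\log\Big(1+\frac{t^2-2t}{3t}\Big)=\log\frac{1+t}{3}.$$
By Lemma 2.3,
$$\min\{k_D(x,w),\,k_D(y,w)\}\ge T:=\frac1A\log\frac t3-1\qquad\text{for all } w\in E.\tag{3.3}$$

**Claim 3.4.** *Let an arc from $x$ to $y$ in $D$ be cut into finitely many pieces of quasihyperbolic length at most $1$. In each piece which meets $E$, choose a point of $E$, and let $W$ be the set of chosen points. Then*
$$t\lesssim\sum_{w\in W}\delta(w).$$

Indeed, $|x'|=0$ and $|y'|>2t$, so every number in $[t,2t]$ equals $|u'|$ for some point $u\in E$ of the arc. There is $w\in W$ with $k_D(u,w)\le1$, and then $|u'-w'|\le e^{2A}\delta(w)$ by Lemma 2.3. Thus the closed intervals with centers $|w'|$ and radii $e^{2A}\delta(w)$, $w\in W$, cover $[t,2t]$. This proves the claim.

We first apply Claim 3.4 to $\gamma$, which can be cut into at most $N$ such pieces. It yields a point $z\in\gamma\cap E$ with $t\lesssim N\delta(z)$.

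Let $w$ be any point of $E$. Then $\delta(w)\le3t\lesssim N\delta(z)$, and so $\delta(w)\lesssim N\min\{\delta(w),\delta(z)\}$. Moreover, $d(z)\le2r$ and $|w'-z'|\le4t$. Hence (2.1) and Lemma 2.3 give
$$\Big(\frac{d(w)}{2r}\Big)^{1/A}\le e^{k_D(w,z)/A}\le e^{1+j(w,z)}\le\frac{7e\,t}{\min\{\delta(w),\delta(z)\}}\lesssim\frac{Nt}{\delta(w)}.$$
That is,
$$\delta(w)\lesssim Nt\,\Big(\frac r{d(w)}\Big)^{1/A}\qquad\text{for all } w\in E.\tag{3.5}$$

Next we apply Claim 3.4 to an $a$-cone arc $\alpha$ from $x$ to $y$. Cut each half of $\alpha$, starting from its end point $p\in\{x,y\}$, into consecutive pieces of quasihyperbolic length $1$, the last one possibly shorter. If a point $w\in E$ lies in the $i$th piece, then
$$i-1\le\ell_k(\alpha[p,w])\le i.$$
The upper bound and (3.3) show that $i\ge T$. The lower bound and Lemma 2.2 show that $r/d(w)\lesssim e^{-i/(3a)}$, whence $\delta(w)\lesssim Nt\,e^{-\varepsilon i}$ by (3.5). Each index $i$ occurs at most once in each half, so Claim 3.4 yields
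$$t\lesssim Nt\sum_{i\ge T}e^{-\varepsilon i}\lesssim Nt\,e^{-\varepsilon T}\lesssim N\,t^{1-\varepsilon/A}.$$
This is (3.2). □

### 3.2. The proof of Theorem 1.2

Choose $L=L(b)>0$ such that $s>b\log(2+s)$ for all $s>L$. A quasihyperbolic geodesic from $x$ to $y$ has quasihyperbolic length $k_D(x,y)$. So if it satisfies the hypothesis of Lemma 3.1, this length is at most $L$.

Let $\gamma$ be any quasihyperbolic geodesic in $D$, with end points $z_1$ and $z_2$, and let $z\in\gamma$. Take $x_0\in\gamma$ at which $d$ attains its maximum on $\gamma$. By symmetry, assume that $z\in\gamma[z_1,x_0]$. Let $m\ge0$ be the integer with
$$2^m d(z_1)\le d(x_0)<2^{m+1}d(z_1).$$
For $0\le i\le m$, let $y_i$ be the first point of $\gamma$, starting from $z_1$, with $d(y_i)=2^id(z_1)$, and put $y_{m+1}=x_0$.

The consecutive subarcs $\gamma_i=\gamma[y_i,y_{i+1}]$, $0\le i\le m$, cover $\gamma[z_1,x_0]$; the last one may be a single point. On $\gamma_i$ we have
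$$d\le 2d(y_i)=2\min\{d(y_i),d(y_{i+1})\}.$$
Therefore $\ell_k(\gamma_i)\le L$, and consequently $\ell(\gamma_i)\le2L\,d(y_i)$.

Choose $i$ with $z\in\gamma_i$. Then $d(y_i)\le e^Ld(z)$ by (2.1), and so
$$\ell(\gamma[z_1,z])\le2L\big(d(y_0)+\dots+d(y_i)\big)\le4L\,d(y_i)\le4Le^L\,d(z).$$
Thus $\gamma$ is an $a'$-cone arc with $a'=4Le^L$, which depends only on $a$, $c$, $n$ and $K$. □
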